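\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calH}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\prob}{{\rm pr}}
\newcommand{\deq}{\stackrel{\rm d}{=}}
\newcommand{\uth}{\underline\theta}

\title{Recovering the components of a superposed point process:\\ identifiability and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A superposition of independent point processes does not record which component produced each point. We show that it nevertheless determines the components under qualitative assumptions. Consider finitely many antibunched sources, such as hard-core, determinantal or refractory processes, added to an arbitrary Cox or light-tailed Poisson cluster background. We prove that the law of the sum determines the number of sources, the law of each source and the law of the background. No parametric form, stationarity or mixing is needed.
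Two statistical developments follow. First, we construct a minimum contrast estimator that needs no parametric model for the background. From one stationary, mixing pattern in a window of volume $n$, it recovers the finite-dimensional distributions of arbitrary hard-core sources, or the parameters of determinantal sources, at rate $n^{-1/2}$. If up to $r$ sources may nearly coincide, the rate is $n^{-1/(2r)}$, which is minimax optimal for hard-core sources. Second, under Poisson noise and a nondegeneracy condition, cumulants of order at most five yield the intensities and pair correlation functions of any number of sources.
\end{abstract}

\section{Introduction}

Many point patterns pool events from several sources and keep no record of their origin. The retina contains overlapping mosaics of neurons, regular within each cell type and nearly independent across types \citep{Rockhill}. Other examples are pooled spike trains of refractory neurons \citep{Deger}, air bubbles in polar ice \citep{Redenbach}, and minefields observed in clutter \citep{Walsh}. What the pooled pattern reveals about its sources is a question that goes back at least to \citet{CoxSmith}. It is delicate because pooling erases structure: many sparse sources add up to almost a Poisson process, whatever their laws. Existing answers concern particular families, such as Neyman--Scott processes \citep{Tanaka,Florakis} and noisy Hawkes processes \citep{Bonnet}, or sources with disjoint sets of marks \citep{Seroussi}. \citet{BCG} solved the direct problem in general, expressing the Palm distributions of a superposition through those of its components, and used the result to fit parametric models under Poisson noise. We know of no comparably general result for the inverse problem.

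Here we prove that the inverse problem has a unique solution when the sources are \emph{antibunched}, which means roughly that their correlation functions vanish when two arguments coincide. Their number is unknown, they may be inhomogeneous, and some may have the same law. They may be mixed with any Cox process and any Poisson cluster process whose counts have all exponential moments. The main idea is that the Palm distributions of the individual sources can be read off the real zeros of the generating functional of the superposition, and that such backgrounds contribute no zeros.

We then turn to inference. First, we estimate the sources from a single stationary pattern by minimum contrast, treating the background as an infinite-dimensional nuisance parameter. Distinct sources are recovered at the parametric rate, even if nothing is known about them beyond a hard-core distance and bounds on their number and intensities. We also determine how the minimax rate deteriorates when sources are allowed to resemble one another.

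Second, we give an explicit inversion formula for the case of Poisson noise. One might expect the order of the summary statistics to grow with the number of sources. For nondegenerate sources, order five is always enough.

\section{Decomposition of a superposition}

\subsection{Generating functionals and Palm distributions}

Let $\X$ be a connected open subset of $\R^d$, and let $|A|$ be the Lebesgue measure of $A$. A point process $\Phi$ is a random counting measure on $\X$ that is finite on compact sets. The density $\rho^{(k)}$ of its $k$-th factorial moment measure, if it exists, is the $k$-th correlation function, and $\rho=\rho^{(1)}$ is the intensity. The reduced Palm versions $\Phi^!_x$ are defined by the Campbell--Little--Mecke (\textsc{clm}) formula
\[
E\sum_{x\in\Phi}F(x,\Phi-\delta_x)=\int_\X E[F(x,\Phi^!_x)]\,\rho(x)\,\dd x,\qquad F\ge0;
\]
see \citet{DVJ}. We write the generating functional as
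\[
G_\Phi(f)=E\prod_{x\in\Phi}\{1+f(x)\},
\]
and allow complex $f$ when the product is integrable. Let $\calH$ be the set of measurable, compactly supported $h\le0$ with $\inf h>-1$. On $\calH$ the functional $G_\Phi$ is positive, determines the law of $\Phi$, and is multiplicative over independent summands. We encode the Palm distributions in
\begin{equation}\label{eq:u}
u_\Phi(x;h)=\rho(x)\,G_{\Phi^!_x}(h)/G_\Phi(h),\qquad h\in\calH .
\end{equation}
In this notation, the mixture formula of \citet[Theorem 1]{BCG} reads $u_{\Phi_1+\Phi_2}=u_{\Phi_1}+u_{\Phi_2}$. Our task is to recover the terms of such a sum.

\subsection{Sources and backgrounds}

We call $\Phi$ \emph{antibunched} if it has an intensity $\rho$ with $\rho$ and $1/\rho$ locally bounded and if, for every compact $K\subset\X$ and every $s>0$,
\begin{equation}\label{eq:anti}
\lim_{\varepsilon\to0}\ \sup_B\ E\Big[\Phi(K)\,(s/|B|)^{\Phi(B)}\,1\{\Phi(B)\ge2\}\Big]=0,
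\end{equation}
where $B$ ranges over the balls of radius $\varepsilon$ contained in $K$. The first two examples take the condition on $\rho$ for granted.

\begin{example}[Hard-core processes]
If $\Phi$ never has two points within distance $R>0$, then \eqref{eq:anti} is trivial. This covers Mat\'ern and Gibbs hard-core models, random sequential adsorption and all processes with a dead time.
\end{example}

\begin{example}[Soft repulsion]\label{ex:soft}
Suppose that, for each compact $K$, there are bounds $\rho^{(k)}\le a_k$ on $K^k$ with
\begin{equation}\label{eq:ak}
\sum_k a_ks^k/k!<\infty\quad\text{for all }s>0.
\end{equation}
Suppose also that the supremum $a_k(\varepsilon)$ of $\rho^{(k)}$ over $K^k\cap\{|x_1-x_2|\le2\varepsilon\}$ tends to zero with $\varepsilon$, for each $k\ge2$. Since $t^N1\{N\ge2\}\le\sum_{k\ge2}\binom Nk t^k$, the expectation in \eqref{eq:anti} is at most
\[
\sum_{k\ge2}\{k\,a_k(\varepsilon)+|K|\,a_{k+1}(\varepsilon)\}s^k/k!,
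\]
which tends to zero. By Hadamard's inequality, this covers every determinantal point process (\textsc{dpp}) with a continuous kernel. Next, let $\omega$ be bounded and nondecreasing, with $\omega(0+)=0$. Gibbs processes with Papangelou intensity at most $\omega$ of the distance to the nearest point are covered, and so are temporal processes with conditional intensity at most $\omega$ of the time since the last event. In both cases $\rho^{(k)}\le(\sup\omega)^{k-1}\omega(|x_1-x_2|)$.
\end{example}

We call $\Phi$ \emph{root-free} if, for every $h\in\calH$ and every closed ball $B\subset\X$, the function $z\mapsto G_\Phi(h+z1_B)$, defined for small $z<0$, extends to a real analytic function without zeros on $(-\infty,0)$. The empty process is root-free, and so is an independent sum of two root-free processes.

\begin{example}[Cox and cluster processes]\label{ex:cox}
A Cox process directed by $\Lambda$ is root-free, because the extension is $E\exp\{\int h\,\dd\Lambda+z\Lambda(B)\}$. No moments are required, so all shot noise and log-Gaussian Cox processes qualify. A Poisson cluster process whose clusters have intensity measure $\nu$ satisfies
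\begin{equation}\label{eq:cluster}
G_\Phi(f)=\exp\int\Big[\prod_{x\in\varphi}\{1+f(x)\}-1\Big]\nu(\dd\varphi).
\end{equation}
If $E[s^{\Phi(K)}]<\infty$ for all $s>0$ and all compact $K$, the exponent is entire in $z$ at $f=h+z1_B$, and $\Phi$ is root-free.
\end{example}

\subsection{Uniqueness of the decomposition}

The next theorem is our main result.

\begin{theorem}\label{thm:main}
Let $\Phi_0$ and $\Phi_0'$ be root-free, and let $\Phi_1,\ldots,\Phi_m$ and $\Phi_1',\ldots,\Phi'_{m'}$ be antibunched, where $m,m'\ge0$. Suppose that
\[
\Phi_0+\Phi_1+\cdots+\Phi_m\ \deq\ \Phi_0'+\Phi_1'+\cdots+\Phi'_{m'},
\]
with independent summands on each side. Then $m=m'$ and, after a permutation of $\Phi_1',\ldots,\Phi_m'$, we have $\Phi_i\deq\Phi_i'$ for $i=0,\ldots,m$.
\end{theorem}

The proof is in the Appendix, and all remaining proofs are in the Supplementary Material. To see the mechanism, let a ball $B$ shrink to $x$. A source then contributes essentially at most one point to $B$, and
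\[
G_{\Phi_i}(h+z1_B/|B|)\approx G_{\Phi_i}(h)\{1+z\,u_{\Phi_i}(x;h)\}.
\]
The negative zeros of the functional of the superposition are therefore close to the numbers $-1/u_{\Phi_i}(x;h)$. This gives an unordered list at each location, and it remains to show that the lists can be assembled into processes in only one way. If two sources agreed on only part of $\X$, their counts inside and outside that part would have to be uncorrelated, which repulsion forbids.

Some of these ideas have precedents. The parameters of a sum of independent Bernoulli variables are given by the zeros of its generating function, and counts of Hermitian \textsc{dpp}s are such sums \citep{Hough}. In quantum optics, from which we borrow the word antibunched, photon counts are used to find the brightness of single-photon emitters mixed with thermal and Poissonian light \citep{Goldschmidt,Knoll}. Those methods recover finitely many means from one count, whereas Theorem~\ref{thm:main} recovers whole laws of processes. Zeros of entire transforms also underlie the results of \citet{Gassiat} on deconvolution with unknown noise.

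Theorem~\ref{thm:main} implies that the conditional law of the source labels given the pooled pattern is identifiable as well. It also shows that a sum of two or more \textsc{dpp}s with continuous kernels and positive intensities can never be imitated by a single one plus Cox noise. None of its assumptions can simply be dropped. Adding a little Poisson noise to a source makes its pair correlation at zero positive but arbitrarily small, so approximate antibunching is not enough. An unrestricted background could absorb a source. On a disconnected domain, sources whose restrictions to the pieces are independent could be recombined.

\section{Estimation of the sources via minimum contrast}\label{sec:mce}

\subsection{Models for the sources}

From now on $\X=\R^d$, the origin is $o$, and all components are stationary. Fix a cube $Q$ and bounded measurable test functions $f_0,\ldots,f_q\ge0$ that vanish outside $Q$. Our summary statistic is
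\[
P_\Phi(z,v)=G_\Phi\Big(zf_0+\sum_{l=1}^qv_lf_l\Big),\qquad (z,v)\in\C\times\C^q .
\]
We assume that the summary of each source is an entire function $P_\theta$, indexed by a parameter in a compact set $\Theta\subset\R^p$. Let $V_a=\{v\in\C^q:\sum_l|v_l|<a\}$. We call the model \emph{resolvable} if there are constants $M,c>0$ and holomorphic functions $\zeta_\theta$ on $V_2$ such that, for all $\theta,\theta'\in\Theta$:
\begin{itemize}
\item[(R1)] for $v\in V_2$ we have $|\zeta_\theta(v)|\le M$, with $\zeta_\theta(v)$ real and negative if $v$ is real, and $P_\theta(z,v)/\{z-\zeta_\theta(v)\}$ is entire in $z$ with modulus at least $c$ on $|z|\le M+1$;
\item[(R2)] $c|\theta-\theta'|\le\sup_{V_1}|\zeta_\theta-\zeta_{\theta'}|\le\sup_{V_2}|\zeta_\theta-\zeta_{\theta'}|\le|\theta-\theta'|/c$.
\end{itemize}
In words, each source has one accessible zero, and the way this zero moves with $v$ determines $\theta$ stably.

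\begin{proposition}\label{prop:models}
The following models are resolvable for suitable test functions.
\begin{itemize}
\item[(i)] \emph{Nonparametric hard-core model.} A source is any stationary process with hard-core distance $R>0$ and intensity at least $\rho_*>0$. Let $C_0,\ldots,C_q$ be any partition of $Q$ into Borel sets of positive volume that refines a grid of cubes of diameter at most $R/2$. The parameter $\theta$ is the joint law of the counts in $C_0,\ldots,C_q$, and $\Theta$ is the closure of the set of such laws.
\item[(ii)] \emph{Smooth parametric model.} The set $\Theta$ is convex with nonempty interior, and the intensity is positive. The correlation functions $\rho^{(k)}_\theta$ vanish whenever two arguments coincide. They and their $\theta$-gradients are jointly continuous and bounded by constants $a_k$ satisfying \eqref{eq:ak}. The map $\theta\mapsto(\rho^{(k)}_\theta)_{k\ge1}$ is injective, and its derivative is injective at every $\theta$.
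\end{itemize}
\end{proposition}

Any finitely many bounded Borel sets are, up to null sets, unions of cells of a partition as in (i). Thus (i) covers all finite-dimensional distributions of the sources, and sources with different laws have different parameters once $Q$ is large and the partition fine. Model (ii) includes the Gaussian \textsc{dpp} of \citet{Lavancier}, with intensity and scale in a compact rectangle of admissible values. \citet{BCG} fitted one such source under Poisson noise.

\subsection{The estimator and its minimax rate}

We observe $\Phi=\Phi_0+\cdots+\Phi_m$ in a cube $W_n$ of volume $n$. The number of sources is at most $\bar m$ but otherwise unknown, and the target is the unordered list $\uth=(\theta_1,\ldots,\theta_m)$. For two lists of equal length, the loss is
\[
\ell(\uth,\uth')=1\wedge\min_\sigma\max_i|\theta_i-\theta'_{\sigma(i)}|,
\]
where $\sigma$ ranges over permutations. For lists of different lengths, $\ell=1$.

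Let $\Delta\subset\C^{q+1}$ be the closed polydisc of radius $M+2$, let $\Delta_-=\Delta\cap(-\infty,0]^{q+1}$, and put $s_0=1+2(M+2)\sup\sum_{l=0}^qf_l$. Given a constant $L\ge1$, let $\mathcal M_r$ be the class of superpositions that satisfy the following conditions.
\begin{itemize}
\item[(A1)] $E[s_0^{4\Phi(Q)}]\le L$, and the strong mixing coefficient between the restrictions of $\Phi$ to $Q$ and $Q+x$ is at most $L(1+|x|)^{-2d-1}$.
\item[(A2)] $P_{\Phi_0}\ge1/L$ on $\Delta_-$.
\item[(A3)] Among any $r+1$ sources, two have parameters at distance at least $1/L$.
\end{itemize}
For Cox and Poisson cluster backgrounds, and their independent sums, (A2) follows from (A1). Indeed, Jensen's inequality and \eqref{eq:cluster}, respectively, give $P_{\Phi_0}\ge1/E[s_0^{\Phi_0(Q)}]$ on $\Delta_-$. Condition (A1) holds for large $L$ if, for instance, the sources are Gaussian \textsc{dpp}s and the background is a Mat\'ern cluster process plus Poisson noise; see \citet{Poinas} for the mixing of \textsc{dpp}s. Condition (A3) says that the sources are separated when $r=1$, and is void when $r=\bar m$.

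Let $\hat P_n(z,v)$ be the average of
\[
\prod_{y\in\Phi}\Big\{1+zf_0(y-x)+\sum_{l=1}^qv_lf_l(y-x)\Big\}
\]
over the $x\in\mathbb Z^d$ with $Q+x\subset W_n$. Let $\mathcal F$ be the set of holomorphic functions $F$ on the interior of $2\Delta$ with $|F|\le L$ everywhere and $|F|\ge1/L$ on $\Delta_-$. We define $\hat\uth_n$ by minimizing, to within $1/n$, the contrast
\begin{equation}\label{eq:contrast}
\sup_\Delta\Big|\hat P_n-F\prod_{i=1}^mP_{\theta_i}\Big|
\end{equation}
over $m\le\bar m$, $\uth\in\Theta^m$ and $F\in\mathcal F$. The candidates form a separable set of continuous functions, so the choice can be made measurably. The factor $F$ absorbs the background, but it cannot absorb a source because it has no zeros on $\Delta_-$.

\begin{theorem}\label{thm:upper}
For every resolvable model there is a constant $C$ such that, for $r=1,\ldots,\bar m$ and all large $n$,
\[
\sup_{\mathcal M_r}E\big[\ell(\hat\uth_n,\uth)^{2r}\big]\le C/n .
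\]
In particular, the estimated number of sources is wrong with probability at most $C/n$.
\end{theorem}

Thus separated sources are estimated at rate $n^{-1/2}$, as they would be if the labels were observed. The estimator does not depend on $r$, and the next result shows that its rate is optimal for every $r$.

\begin{theorem}\label{thm:lower}
Let $1\le r\le\bar m$. In the nonparametric hard-core model, suppose that $\rho_*|B(o,R)|\le1/(200r)$ and that $L$ is large enough. Then there is $c'>0$ such that, for all large $n$ and every estimator $\tilde\uth_n$,
\[
\sup_{\mathcal M_r}\prob\big\{\ell(\tilde\uth_n,\uth)\ge c'n^{-1/(2r)}\big\}\ge1/4 .
\]
This remains true if it is known that $m=r$ and that there is no background.
\end{theorem}

Rates that deteriorate as components merge are familiar from finite mixtures \citep{HeinrichKahn}. Our lower bound matches power sums at Chebyshev points, as \citet{DKS} do for sums of Bernoulli variables. The additional step is to build stationary sources whose labels cannot be tracked across the window.

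\section{Poisson noise: an inversion formula of order five}

When the background is Poisson, the second-order structure of the sources can be computed without locating any zeros. Let $\rho_i>0$ be the intensity of $\Phi_i$, let $g_i$ be its pair correlation function, and put $\gamma_i=\rho_i^2(g_i-1)$. Write $\kappa$ for the factorial cumulant densities of $\Phi$, and define
\[
D_0(x,y)=\kappa(o,o,x,y)-\kappa(x,x,o,y),\qquad
D_1(x,y)=\kappa(o,o,o,x,y)-\kappa(x,x,x,o,y).
\]

\begin{theorem}\label{thm:five}
Let $\Phi_0$ be a stationary Poisson process. Suppose that the correlation functions of $\Phi_1,\ldots,\Phi_m$ up to order five are continuous and vanish whenever two arguments coincide, and that each $\gamma_i$ tends to zero at infinity. Then, for $x\ne o$,
\begin{align*}
\Gamma_0(x,y)&:=\sum_{i=1}^m\gamma_i(x)\gamma_i(y)=-\frac12\sum_{l\ge0}D_0(x,y-lx),\\
\Gamma_1(x,y)&:=\sum_{i=1}^m\rho_i\gamma_i(x)\gamma_i(y)=\frac1{12}\sum_{l\ge0}D_1(x,y-lx).
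\end{align*}
Suppose further that the $\rho_i$ are distinct and the $\gamma_i$ linearly independent. For points $x_a\ne o$, put $\mathsf G_j=\{\Gamma_j(x_a,x_b)\}_{a,b}$. Then $m$ is the largest possible rank of $\mathsf G_0$. If $x_1,\ldots,x_m$ make $\mathsf G_0$ invertible, the $\rho_i$ are the eigenvalues of $\mathsf G_0^{-1}\mathsf G_1$. If $w$ is an eigenvector for $\rho_i$, then $\gamma_i$ is the multiple of $\sum_aw_a\Gamma_0(x_a,\cdot)$ that equals $-\rho_i^2$ at $o$.
\end{theorem}

The noise intensity follows by subtraction. The theorem applies, for example, to any number of Gaussian \textsc{dpp}s with distinct intensities and distinct scales. On the full diagonal, the cumulant of order $k\ge2$ is proportional to $\sum_i\rho_i^k$, a fact exploited in antibunching microscopy \citep{Gatto}. Recovering the intensities that way needs an order that grows with $m$. Theorem~\ref{thm:five} uses two free arguments instead, and ends with the usual simultaneous diagonalization of two matrices \citep{Leurgans}.

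\section{Discussion}

Repulsion at short range is enough to separate independent sources from each other and from a clustered background. Parametric assumptions on either are therefore not needed for identifiability. For separated hard-core sources they do not even improve the rate.

Several questions remain open. Theorem~\ref{thm:main} identifies the background only as a whole, and it does not cover sources whose pair correlation is positive at zero, such as a Strauss process without a hard core. Log-Gaussian Cox backgrounds are covered by Theorem~\ref{thm:main} but violate the moment condition of Theorem~\ref{thm:upper}. We have not determined the optimal rate for nonparametric sources without a hard core. Finally, the constant in Theorem~\ref{thm:upper} is not explicit, and we have not studied the numerical minimization of \eqref{eq:contrast} or the choice of efficient test functions.

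\section*{Appendix}
\subsection*{Proof of Theorem \ref{thm:main}}

Consider the half-open dyadic cubes of side $2^{-n}$ whose closures lie in $\X\cap[-n,n]^d$. Let $\calH_n$ consist of the $h\in\calH$ that are constant on each of them and zero elsewhere. The sets $\calH_n$ increase with $n$, and each is a finite product of intervals $(-1,0]$. Let $\calH_*$ be the countable set of rational-valued functions in their union. Every $h\in\calH$ is an almost everywhere limit of elements of $\calH_*$ supported in a common compact set.

Call a function on $\bigcup_n\calH_n$ \emph{regular} if it is continuous on each $\calH_n$ and real analytic in its interior. Generating functionals are regular, and hence so is $u_\Phi(x;\cdot)$. We shall use the following principle.
\begin{itemize}
\item[(P)] If a finite product of regular functions vanishes on $\calH_*$, then one of the factors vanishes identically.
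\end{itemize}
Indeed, on each $\calH_n$ some factor vanishes identically, and the same factor does so for infinitely many $n$.

\medskip\noindent\emph{Step 1: expansion on small balls.}
Let $\Psi$ be antibunched, with intensity $\rho$, and write $G=G_\Psi$ and $u=u_\Psi>0$. For a relatively compact Borel set $A$, put
\[
G^A(f)=G^A_\Psi(f)=E\sum_{x\in\Psi}1_A(x)\prod_{y\in\Psi-\delta_x}\{1+f(y)\},\qquad
w(x;h)=\rho(x)\,G^A_{\Psi^!_x}(h).
\]
The \textsc{clm} formula gives
\begin{equation}\label{eq:GA}
G^A(h)=G(h)\int_Au(x;h)\,\dd x,\qquad h\in\calH .
\end{equation}
Covering a compact set by small balls and applying \eqref{eq:anti} shows that the counts of $\Psi$ have finite second moments. Hence $w(\cdot\,;h)$ is locally integrable, and $w(x;\cdot)$ is regular for almost every $x$.

Let $B=B(x,\varepsilon)$, with $|B|\le1$, and let $b_\varepsilon=1_B/|B|$. Expand the products in $G(h+zb_\varepsilon)$ and $G^A(h+zb_\varepsilon)$ in powers of $z$. Since $0\le1+h\le1$, the terms of degree at least two have total modulus at most
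\[
\{(1+|z|)/|B|\}^{\Psi(B)}\,1\{\Psi(B)\ge2\}
\]
in the first case, and at most $\Psi(A)$ times this in the second. By the \textsc{clm} formula, the coefficients of $z$ have expectations $G(h)\int b_\varepsilon u(\cdot\,;h)$ and $\int b_\varepsilon w(\cdot\,;h)$. For any $s>0$, condition \eqref{eq:anti} now shows that both functions are holomorphic in $|z|<s$ when $\varepsilon$ is small. With Lebesgue's differentiation theorem, it also shows that for almost every $x$ and all $h\in\calH_*$,
\begin{equation}\label{eq:limit}
G(h+zb_\varepsilon)\to G(h)\{1+z\,u(x;h)\},\qquad
G^A(h+zb_\varepsilon)\to G^A(h)+z\,w(x;h)
\end{equation}
as $\varepsilon\to0$, uniformly for bounded $z$.

\medskip\noindent\emph{Step 2: matching at one location.}
There is nothing to prove if $m=m'=0$, so by symmetry let $m\ge1$. Write $G_i,u_i$ and $G_j',u_j'$ for the functionals of $\Phi_i$ and $\Phi_j'$. Fix a point $x$ at which the first limit in \eqref{eq:limit} holds for all sources on both sides. Let $h\in\calH_*$ and $s>1/u_1(x;h)$. The identity
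\[
\prod_{i=0}^mG_i(h+zb_\varepsilon)=\prod_{j=0}^{m'}G_j'(h+zb_\varepsilon)
\]
holds for small $z<0$. For small $\varepsilon$ it extends analytically to $(-s,0)$, with the factors of index zero replaced by their zero-free extensions.

By \eqref{eq:limit} and the intermediate value theorem, $G_1(h+zb_\varepsilon)$ has a real zero $z_\varepsilon$ that tends to $-1/u_1(x;h)$. Some factor with $j\ge1$ on the right must vanish at $z_\varepsilon$. In particular $m'\ge1$. The same $j$ occurs along a sequence $\varepsilon\to0$, and then \eqref{eq:limit} gives $u_j'(x;h)=u_1(x;h)$. Therefore
\[
\prod_{j=1}^{m'}\{u_1(x;h)-u_j'(x;h)\}=0\qquad\text{for all }h\in\calH_* .
\]
By (P), almost every $x$ belongs to one of the measurable sets
\[
S_j=\{x:u_1(x;h)=u'_j(x;h)\text{ for all }h\in\calH_*\}.
\]
After relabelling, $S=S_1$ has positive measure. In the next two steps we write $\Psi=\Phi_1$ and drop the index $1$.

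\medskip\noindent\emph{Step 3: the set $S$ has full measure.}
Let $A\subset S$ be relatively compact. By \eqref{eq:GA},
\[
G^A(f)\,G'(f)=G'^A(f)\,G(f)
\]
for $f\in\calH_*$. The mean measures are absolutely continuous, so dominated convergence extends this identity to $\calH$. Analytic continuation then extends it to $f=h+zb_\varepsilon$, for any given $z$ and small $\varepsilon$. Take $z=-1/u(x;h)$ and let $\varepsilon\to0$. By \eqref{eq:limit} the right-hand side tends to zero. Thus, for almost every $x$ and all $h\in\calH_*$,
\[
\{G^A(h)\,u(x;h)-w(x;h)\}\,\{u(x;h)-u'(x;h)\}=0 .
\]
If $x\notin S$, the second factor is not identically zero, so the first one is, by (P). At $h=0$ this reads $\rho(x)E[\Psi^!_x(A)]=\rho(x)E[\Psi(A)]$. Integrating over a relatively compact $A'\subset\X\setminus S$ gives
\begin{equation}\label{eq:uncor}
E[\Psi(A)\Psi(A')]=E[\Psi(A)]\,E[\Psi(A')].
\end{equation}

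Suppose that $\X\setminus S$ has positive measure. Join a density point of $S$ to a density point of $\X\setminus S$ by a path in $\X$, and let $K\subset\X$ be a compact neighbourhood of the path. For small $\varepsilon$, move a ball $B$ of radius $\varepsilon$ along the path. The ratio $|B\cap S|/|B|$ passes continuously from near one to near zero, so it equals $1/2$ somewhere. Apply \eqref{eq:uncor} there, with $A=B\cap S$ and $A'=B\setminus S$. The right-hand side is at least $(\inf_K\rho)^2|B|^2/4$. On the left,
\[
\Psi(A)\Psi(A')\le\Psi(B)^2\,1\{\Psi(B)\ge2\}\le|B|^2\,\Psi(K)\,(2/|B|)^{\Psi(B)}\,1\{\Psi(B)\ge2\},
\]
whose expectation is $o(|B|^2)$ by \eqref{eq:anti}. This is a contradiction.

\medskip\noindent\emph{Step 4: cancellation.}
For $h\in\calH_*$ and $t\in(0,1)$, the \textsc{clm} formula gives
\begin{equation}\label{eq:ode}
\frac{\dd}{\dd t}\log G(th)=\int h(x)\,u(x;th)\,\dd x,
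\end{equation}
and likewise for $G'$. The right-hand sides agree, by Step 3 and continuity in $t$. Hence $G=G'$ on $\calH_*$, and therefore on $\calH$, so that $\Phi_1\deq\Phi_1'$. Since $G>0$ on $\calH$, we may cancel this factor from the functional of the superposition. Induction on $m+m'$ completes the proof. \qed

\clearpage
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\begin{center}\LARGE Supplementary Material\end{center}

\section{Proof of Proposition \ref{prop:models}: resolvable models}

\subsection{The nonparametric hard-core model}

Let $(N_0,\ldots,N_q)\in\{0,1\}^{q+1}$ have law $\theta\in\Theta$. Then $E[N_l]\ge\rho_*|C_l|$, and $N_lN_{l'}=0$ almost surely when $C_l$ and $C_{l'}$ are distinct cells in the same grid cube or in touching cubes. Both properties are preserved under closure. Take $f_0=1_{C_0}$ and $f_l=1_{C_l}/8$ for $l\ge1$. Then $P_\theta(z,v)=A_\theta(v)+zB_\theta(v)$, where
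\[
A_\theta(v)=E[Y],\qquad B_\theta(v)=E[N_0Y],\qquad Y=\prod_{l=1}^q(1+N_lv_l/8).
\]
On $V_2$ we have $|Y-1|\le e^{1/4}-1<1/2$. Hence $|A_\theta|\le3/2$ and $|B_\theta|\ge\rho_*|C_0|/2$, and both are positive for real $v$. This proves (R1) with $\zeta_\theta=-A_\theta/B_\theta$. The map $\theta\mapsto P_\theta$ is linear and injective, and
\begin{equation}\label{eq:diff}
\zeta_\theta-\zeta_{\theta'}=\frac{(A_{\theta'}-A_\theta)B_\theta-A_\theta(B_{\theta'}-B_\theta)}{B_\theta B_{\theta'}},
\end{equation}
which gives the upper bound in (R2).

We claim that the polynomial $P_\theta$ is irreducible. It has degree exactly one in each variable, so in any factorization each variable occurs in only one factor. If the variables attached to $C_l$ and $C_{l'}$ occur in different factors, comparing coefficients gives $E[N_lN_{l'}]=E[N_l]E[N_{l'}]>0$. This is impossible for cells in the same or touching cubes. As the grid is connected, all variables occur in one factor.

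Suppose that the lower bound in (R2) fails. Then there are $\theta_k\ne\theta_k'$ with $\sup_{V_1}|\zeta_{\theta_k}-\zeta_{\theta_k'}|=o(|\theta_k-\theta_k'|)$. Along a subsequence, $\theta_k\to\theta\in\Theta$ and
\[
(P_{\theta_k'}-P_{\theta_k})/|\theta_k'-\theta_k|\to\dot P=\dot A+z\dot B .
\]
The polynomial $\dot P$ is nonzero, has degree at most one in each variable, and vanishes at the origin. By \eqref{eq:diff}, $\dot AB_\theta=A_\theta\dot B$, that is, $\dot PB_\theta=\dot BP_\theta$. The irreducible polynomial $P_\theta$ cannot divide $B_\theta$, which is nonzero and free of $z$. So it divides $\dot P$, and by degrees $\dot P$ is a constant multiple of $P_\theta$. Evaluating at the origin shows that the constant is zero, a contradiction. \qed

\subsection{The smooth parametric model}

For bounded $f$ with compact support, put
\[
G_\theta(f)=1+\sum_{k\ge1}\frac1{k!}\int\rho_\theta^{(k)}f^{\otimes k},\qquad
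J_\theta(f)=\rho_\theta^{(1)}+\sum_{k\ge1}\frac1{k!}\int\rho_\theta^{(k+1)}(o,\cdot)f^{\otimes k}.
\]
By \eqref{eq:ak}, these series and their $\theta$-gradients converge uniformly for bounded $\|f\|_1$, and the first is the generating functional. Choose $\eta>0$ so that $|G_\theta(f)-1|\le1/2$ and $|J_\theta(f)-\rho^{(1)}_\theta|\le\rho_\theta^{(1)}/2$ whenever $\theta\in\Theta$ and $\|f\|_1\le2\eta$. For such $f$, the ratio $u_\theta(f)=J_\theta(f)/G_\theta(f)$ is bounded and bounded away from zero, and it is positive for real $f$.

Let $\mathcal C$ be the set of continuous, compactly supported $f\ge0$ with $\|f\|_1\le\eta$. As in \eqref{eq:ode}, stationarity gives
\[
\log G_\theta(f)=\int_0^1\!\!\int f(x)\,u_\theta\{tf(x+\cdot)\}\,\dd x\,\dd t,\qquad f\in\mathcal C .
\]
If $u_\theta=u_{\theta'}$ on $\mathcal C$, then $G_\theta=G_{\theta'}$ on $\mathcal C$. Separating homogeneous terms and polarizing, we find that all correlation functions agree, so $\theta=\theta'$. The same argument, after differentiating in $\theta$, shows that no directional derivative of $u_\theta$ vanishes on all of $\mathcal C$.

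The set of pairs formed by a parameter and a unit direction is compact. Hence there are $f_1,\ldots,f_q\in\mathcal C$ for which $U(\theta)=\{-1/u_\theta(f_l)\}_{l\le q}$ has an injective derivative everywhere. Then $|U(\theta)-U(\theta')|/|\theta-\theta'|$ is bounded away from zero near the diagonal of $\Theta^2$. The remaining pairs form a compact set, and are separated after adding finitely many further $f_l$. Thus, for some $c_0>0$,
\begin{equation}\label{eq:embed}
\max_l|U_l(\theta)-U_l(\theta')|\ge2c_0|\theta-\theta'|\qquad(\theta,\theta'\in\Theta).
\end{equation}

Let $Q$ be a cube centred at $o$ that contains the supports of the $f_l$, and let $f_0=1_B/|B|$ with $B=B(o,\varepsilon)$. For $v\in V_2$, the function $f=\sum_{l\ge1}v_lf_l$ has $\|f\|_1\le2\eta$. The correlation functions and their gradients are uniformly continuous on $\Theta\times Q^k$ and vanish when two arguments coincide. As $\varepsilon\to0$, the terms of the series with two or more factors $f_0$ therefore tend to zero, and
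\[
P_\theta(z,v)\to G_\theta(f)+zJ_\theta(f).
\]
The convergence is uniform in $\theta\in\Theta$, $v\in V_2$ and bounded $z$, and it also holds for the $\theta$-gradients.

Put $M=1+\sup|1/u_\theta(f)|$. For small $\varepsilon$, Rouch\'e's theorem shows that $P_\theta(\cdot,v)$ has exactly one zero in $|z|<M+2$, namely
\[
\zeta_\theta(v)=\frac1{2\pi\mathrm i}\oint_{|z|=M+2}z\,\frac{\partial_zP_\theta(z,v)}{P_\theta(z,v)}\,\dd z .
\]
It is holomorphic in $v$, and by uniqueness it is real for real $v$. The formula shows that $\zeta_\theta(v)\to-1/u_\theta(f)$ uniformly, together with its $\theta$-gradient. By the maximum principle, $P_\theta/(z-\zeta_\theta)\to J_\theta(f)$ uniformly on the disc. So (R1) holds for small $\varepsilon$. Since $\Theta$ is convex, the bounded gradients give the upper bound in (R2). The lower bound follows from \eqref{eq:embed} once the gradients are within $c_0$ of their limits, because the coordinate vectors lie in the closure of $V_1$. \qed

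\section{Proof of Theorem \ref{thm:upper}: the upper bound}

The proof rests on a deterministic stability inequality.

\begin{lemma}\label{lem:stab}
There is a constant $C$ such that
\[
\ell(\uth,\uth')^r\le C\sup_\Delta\Big|F\prod_{i=1}^mP_{\theta_i}-F'\prod_{j=1}^{m'}P_{\theta_j'}\Big|
\]
for all $m,m'\le\bar m$, all $F,F'\in\mathcal F$, all $\uth\in\Theta^m$ satisfying {\rm(A3)}, and all $\uth'\in\Theta^{m'}$.
\end{lemma}

\begin{proof}
Suppose not. Then there are sequences $\uth_k,\uth_k',F_k,F_k'$ with $\ell_k=\ell(\uth_k,\uth_k')>0$ for which the corresponding products $H_k$ and $H_k'$ satisfy $\sup_\Delta|H_k-H_k'|\le\eta_k$, where $0<\eta_k=o(\ell_k^r)$. We may assume that $m$ and $m'$ are constant and that $\uth_k\to\uth_\infty$. By (A3), no value occurs more than $r$ times in $\uth_\infty$.

Call $v\in V_1\cap(-\infty,0)^q$ \emph{good} if distinct entries $\theta$ of $\uth_\infty$ give distinct values $\zeta_\theta(v)$. The real zeros of a nonzero holomorphic function form a null set, so almost every such $v$ is good, by (R2). Fix a good $v$, and write $\zeta_{ki},\zeta'_{kj}\in[-M,0]$ for the zeros attached to the entries of $\uth_k,\uth_k'$.

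Cauchy's estimate bounds the $z$-derivatives of $F_k$ and $F_k'$ on $\Delta$. Hence there is $\tau\in(0,1)$ such that $F_k(\cdot,v)$ and $F_k'(\cdot,v)$ have modulus at least $1/(2L)$ on the complex $\tau$-neighbourhood $T$ of $[-M,0]$. By (R1), the zeros of $H_k(\cdot,v)$ and $H_k'(\cdot,v)$ in $T$ are exactly the $\zeta_{ki}$ and the $\zeta'_{kj}$, with multiplicity. Since $v$ is good, for large $k$ every disc of some fixed radius contains at most $r$ of the $\zeta_{ki}$. Thus there is $c_1>0$, independent of $k$, with
\[
|H_k(z,v)|\ge c_1\big(1\wedge\min_i|z-\zeta_{ki}|\big)^r,\qquad z\in T .
\]
Let $U_k$ be the union of the open discs of radius $e_k=(2\eta_k/c_1)^{1/r}=o(\ell_k)$ centred at the $\zeta_{ki}$. For large $k$ its closure lies in $T$, and $|H_k|>|H_k-H_k'|$ on $T\setminus U_k$. So every $\zeta'_{kj}$ lies in $U_k$. By Rouch\'e's theorem, each connected component of $U_k$ contains equally many zeros of the two functions. It follows that $m=m'$, where $m\ge1$ because $\ell_k>0$, and that
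\begin{equation}\label{eq:match}
\min_\sigma\max_i|\zeta_{ki}-\zeta'_{k\sigma(i)}|\le2me_k=o(\ell_k)\qquad\text{for every good }v.
\end{equation}

For each permutation $\sigma$ and each $k$, choose $i$ with $|\theta_{ki}-\theta'_{k\sigma(i)}|\ge\ell_k$, and set
\[
\psi_{k\sigma}=\big(\zeta_{\theta_{ki}}-\zeta_{\theta'_{k\sigma(i)}}\big)\big/|\theta_{ki}-\theta'_{k\sigma(i)}| .
\]
By (R2) and Montel's theorem, along a subsequence each $\psi_{k\sigma}$ converges locally uniformly on $V_2$ to a holomorphic function $\psi_\sigma$ with $\sup_{V_1}|\psi_\sigma|\ge c$. Choose a good $v$ at which no $\psi_\sigma$ vanishes. For large $k$, the left-hand side of \eqref{eq:match} is then at least $\ell_k\min_\sigma|\psi_\sigma(v)|/2$, a contradiction.
\end{proof}

We now prove the theorem. By (A1) and (A2), $P_{\Phi_0}\in\mathcal F$, so $P_\Phi=P_{\Phi_0}\prod_iP_{\theta_i}$ is a candidate in \eqref{eq:contrast}. Lemma~\ref{lem:stab} and the triangle inequality give
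\[
\ell(\hat\uth_n,\uth)^r\le C\big(2\sup_\Delta|\hat P_n-P_\Phi|+1/n\big).
\]
At a point of $2\Delta$, the term of $\hat P_n$ indexed by $x$ has mean $P_\Phi$, depends only on the restriction of $\Phi$ to $Q+x$, and has modulus at most $s_0^{\Phi(Q+x)}$. Davydov's inequality states that $|{\rm cov}(X,Y)|\le8\alpha^{1/2}\|X\|_4\|Y\|_4$ for real variables with strong mixing coefficient $\alpha$ \citep[Section 1.2.2]{Doukhan}. By (A1), the covariances of the terms are therefore summable over $\mathbb Z^d$. The number of terms is of order $n$, so $E|\hat P_n-P_\Phi|^2\le C'/n$ uniformly on $2\Delta$. By Cauchy's formula, $\sup_\Delta|\hat P_n-P_\Phi|$ is at most $2^{q+1}$ times the average of $|\hat P_n-P_\Phi|$ over the distinguished boundary of $2\Delta$. Its second moment is thus $O(1/n)$, uniformly over $\mathcal M_r$. \qed

\section{Proof of Theorem \ref{thm:lower}: the lower bound}

\emph{Two hypotheses.} Define $\beta$ by $r\beta|B(o,R)|=1/40$. Let $\Xi$ be a Poisson process of intensity $r\beta$ whose points receive independent uniform labels in $\{1,\ldots,r\}$. A point \emph{survives} if no other point with the same label lies within distance $R$. Retain each survivor with label $i$ independently with probability $p_i\in[1/4,3/4]$, and let $\Phi_i$ consist of these points. The $\Phi_i$ are independent thinned Mat\'ern hard-core processes, with intensities $\beta e^{-1/(40r)}p_i\ge\rho_*$. Their sum is contained in $\Xi$ and has finite range of dependence. With an empty background it belongs to $\mathcal M_r$ for large $L$, condition (A3) being void.

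For $0<t\le1/4$, the two hypotheses are $p_i=1/2+ta_i$ and $p_i=1/2+ta_i'$, where
\[
a_i=\cos(2\pi i/r),\qquad a_i'=\cos\{(2i+1)\pi/r\},\qquad i=1,\ldots,r.
\]
Expanding the cosines in exponentials shows that $\sum_ia_i^j=\sum_i(a_i')^j$ for $j<r$. Moreover, $\max_ia_i=1$ and $\max_ia_i'=\cos(\pi/r)$. The intensity of a source is a linear function of its parameter, so the loss between the two hypotheses is at least $c_2t$ for some $c_2>0$.

\medskip\noindent\emph{One cluster.} Join points of $\Xi$ that lie within distance $R$, and call the connected components clusters. The size of the cluster of a typical point is stochastically dominated by the total progeny $Z$ of a Galton--Watson process with Poisson offspring of mean $1/40$ \citep[Chapter 3]{MeesterRoy}. The expectation $E[(9/2)^Z]$ is the limit of the iterates of $y\mapsto(9/2)e^{(y-1)/40}$ started at $y=1$. This map sends $[1,5]$ into itself, so $E[(9/2)^Z]\le5$. In particular, all clusters are finite.

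Given the unlabelled process $\Xi$, the retained subsets of different clusters are independent. Fix a cluster of $k$ points, and let $A_\lambda$ be its set of survivors under a labelling $\lambda$. The probability that the retained subset equals $I$ is
\[
r^{-k}\sum_\lambda1\{I\subset A_\lambda\}\prod_{x\in I}p_{\lambda(x)}\prod_{x\in A_\lambda\setminus I}(1-p_{\lambda(x)}).
\]
Denote it by $\mu_t(I)$ and $\mu_t'(I)$ under the two hypotheses. Permuting the labels does not change $A_\lambda$, so this polynomial is symmetric in $p_1,\ldots,p_r$. The coefficient of $t^j$ in $\mu_t(I)$ is thus a symmetric polynomial of degree $j$ in the $a_i$, and hence a function of their first $j$ power sums. It follows that $\mu_t(I)-\mu_t'(I)$ has a zero of order at least $r$ at $t=0$.

For complex $|t|\le1/4$, comparing the sums term by term shows that $|\mu_t(I)|$ and $|\mu'_t(I)|$ are at most $(3/2)^k\mu_0(I)$. The Schwarz lemma gives
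\[
|\mu_t(I)-\mu_t'(I)|\le2(3/2)^k(4|t|)^r\mu_0(I).
\]
For real $t$ we also have $\mu_t'(I)\ge2^{-k}\mu_0(I)$. The Kullback--Leibler divergence of $\mu_t$ from $\mu_t'$ is therefore at most
\[
\sum_{I:\,\mu_0(I)>0}\{\mu_t(I)-\mu_t'(I)\}^2/\mu_t'(I)\le4(9/2)^k(4t)^{2r}.
\]

\noindent\emph{The whole window.} The data are a function of $\Xi$ and of the retained subsets of the clusters that meet $W_n$. The law of $\Xi$ is the same under both hypotheses. Write $k(x)$ for the size of the cluster of $x$. By the chain rule and the \textsc{clm} formula, the divergence between the two laws of the data is at most
\[
4(4t)^{2r}\,E\sum_{x\in\Xi}1_{W_n}(x)\,(9/2)^{k(x)}\le20r\beta n(4t)^{2r}.
\]
Choose $4t=(40r\beta n)^{-1/(2r)}$. By Pinsker's inequality, the total variation distance is at most $1/2$. Since $\ell$ satisfies the triangle inequality, no estimate is at distance less than $c_2t/2$ from both hypotheses. Under one of them, the loss is thus at least $c_2t/2$ with probability at least $1/4$. \qed

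\section{Proof of Theorem \ref{thm:five}: the inversion formula}

Fix a source $i$ and points $x,y$. Consider the formal series in $(z,s,t)$, taken modulo terms of degree six, in which the coefficient of $z^as^bt^c/(a!\,b!\,c!)$ is the correlation function at $a$ copies of $o$, $b$ copies of $x$ and $c$ copies of $y$. Its logarithm is the analogous series of the factorial cumulant densities $\kappa_i$. By assumption the series is affine in $z$, so it has the form $A(s,t)\{1+zU(s,t)\}$. The coefficient of $z^j$ in the logarithm is then $(-1)^{j-1}U^j/j$. Taking $j=1$ identifies
\[
U=\rho_i+\gamma_i(x)s+\gamma_i(y)t+\kappa_i(o,x,y)st\quad\text{modulo }s^2\text{ and }t^2 .
\]
The coefficients of $z^2st$ and $z^3st$ now give
\begin{align*}
\kappa_i(o,o,x,y)&=-2\rho_i\kappa_i(o,x,y)-2\gamma_i(x)\gamma_i(y),\\
\kappa_i(o,o,o,x,y)&=6\rho_i^2\kappa_i(o,x,y)+12\rho_i\gamma_i(x)\gamma_i(y).
\end{align*}
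Exchange the roles of $o$ and $x$, and subtract. The third-order terms cancel, because $\kappa_i$ is symmetric and the intensity is constant. Factorial cumulants add over independent processes, and those of a Poisson process vanish beyond order one. As $\gamma_i$ is even,
\[
D_0(x,y)=-2\sum_i\gamma_i(x)\{\gamma_i(y)-\gamma_i(y-x)\},\qquad
D_1(x,y)=12\sum_i\rho_i\gamma_i(x)\{\gamma_i(y)-\gamma_i(y-x)\}.
\]
The sums over $l$ telescope, and $\gamma_i(y-lx)\to0$ for $x\ne o$. This proves the two formulas.

Let $\mathsf C=\{\gamma_i(x_a)\}_{a,i}$ and $\mathsf R={\rm diag}(\rho_1,\ldots,\rho_m)$. Then $\mathsf G_0=\mathsf C\mathsf C^\top$ and $\mathsf G_1=\mathsf C\mathsf R\mathsf C^\top$, so the rank of $\mathsf G_0$ is at most $m$. By linear independence and continuity, some $m$ nonzero points make $\mathsf C$ invertible. For such points $\mathsf G_0^{-1}\mathsf G_1=(\mathsf C^\top)^{-1}\mathsf R\,\mathsf C^\top$, whose eigenvalues $\rho_i$ are simple. If $w$ is an eigenvector for $\rho_i$, then $\mathsf C^\top w$ is a nonzero multiple of the $i$-th coordinate vector. Hence $\sum_aw_a\Gamma_0(x_a,\cdot)$ is a nonzero multiple of $\gamma_i$. Finally, $g_i(o)=0$ gives $\gamma_i(o)=-\rho_i^2$. \qed

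\end{document}
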